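\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Het}{H^1_{\textup{\'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Torsors under Bruhat--Tits group schemes]{Torsors under Bruhat--Tits group schemes over a semi-local Dedekind ring: a short proof}
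\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zidani proved that, over a semi-local Dedekind domain with perfect residue fields, a torsor under a parahoric model of a simply connected semisimple group is determined by its generic fibre. We give a short proof. The values of local cocharacters are limits of rational points, and the elements of local root groups are limits of products of two such values. The method also yields Zidani's theorem on chamber stabilizers and the Grothendieck--Serre conjecture over semi-local Dedekind rings.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Reductive groups, Bruhat--Tits theory, Torsors, Weak approximation, Grothendieck--Serre conjecture.

\tableofcontents

\section*{Introduction}

Bayer-Fluckiger and First asked in \cite{BF} whether torsors under Bruhat--Tits group schemes are determined by their generic fibres.

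To state their question, let $R$ be a semi-local Dedekind domain of dimension $1$ with fraction field $K$. For a maximal ideal $v$ of $R$, let $K_v$ be the completion of $K$, let $L_v$ be the maximal unramified extension of $K_v$, let $O_v$ be the ring of integers of $L_v$, and put $\Gamma_v=\Gal(L_v/K_v)$.

\begin{defn}
Let $\Gc$ be a smooth separated $R$-group scheme with reductive generic fibre $G$. We call $\Gc$ a \textbf{facet stabilizer} (resp.\ a \textbf{parahoric group scheme}) if, for every $v$, the subgroup $\Gc(O_v)$ of $G(L_v)$ is the stabilizer (resp.\ the parahoric subgroup) of a $\Gamma_v$-stable facet of the building $\B(G_{L_v})$.
\end{defn}

\begin{question}[{\cite[Question 6.4]{BF}}]
For $\Gc$ of either kind, is the map
\begin{equation}\tag{$*$}\label{map}
\Het(R,\Gc)\longrightarrow \Het(K,G)
\end{equation}
injective?
\end{question}

For reductive $\Gc$ this is a case of the Grothendieck--Serre conjecture, proved by Nisnevich \cite{Nis} and Guo \cite{Guo}. In general some hypothesis is needed: there are counterexamples for stabilizers in adjoint groups (\cite[5.2.13]{BT2}, \cite{Zloc}) and for parahoric models of tori \cite{Ztori}. Zidani \cite{Zid} gave a positive answer when $G$ is simply connected and the residue fields are perfect.

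Following Nisnevich, both \cite{Guo} and \cite{Zid} use patching to divide the question into a local problem and an approximation problem. In the simply connected case the local problem goes back to \cite[5.2.10]{BT2}. The difficulty is to show that the closure of $G(K)$ in $\prod_v G(K_v)$ contains the subgroup $\prod_v G(K_v)^+$ generated by the local root groups, although $G$ may be anisotropic over $K$.

Two arguments for this inclusion are available. Guo \cite[Propositions 2.2 and 3.3]{Guo}, who states it for groups that are reductive over $R$, follows Harder \cite{Har} in constructing an open normal subgroup inside the closure, and then contracts unipotent elements into that subgroup. Zidani \cite[\S2]{Zid} shows that the closure meets each isotropic almost simple factor in an open unbounded subgroup, using resolutions of tori and a technique of Raghunathan, and then applies the theorem of Tits and Prasad \cite{Pra82} on such subgroups. Both rely on weak approximation for the variety of maximal tori, which comes from the rationality of that variety.

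Our observation is that there is no need to prove that the closure is open. It contains $\lambda(t)$ for \emph{every} cocharacter $\lambda$ of $G_{K_v}$ and every $t\in K_v^\times$. It therefore contains
\[
u=\lim_{t\to 0}\ \bigl(u\lambda(t)u^{-1}\bigr)\cdot\lambda(t)^{-1}
\]
whenever $\lambda$ contracts $u$, because $u\lambda u^{-1}$ is again a cocharacter. The assertion about cocharacters is a case of Harder's norm lemma \cite[Lemma 2.1]{Guo}, and we prove it directly from the implicit function theorem and the density of a $K$-vector space in its completions. This replaces all the tools of the preceding paragraph. Patching is not needed either, since it is enough to translate a rational point of a torsor until it becomes integral.

The paper has three parts.
\begin{enumerate}
\item Section \ref{split} reduces the question to one about Galois-stable cosets.
\item Section \ref{approx} proves the approximation statements. It does not use buildings.
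\item Section \ref{main} treats the cosets by classical Bruhat--Tits theory.
\end{enumerate}
Together they prove the main theorem of \cite{Zid}.

\begin{thm}[{\cite[Th\'eor\`eme 0.3]{Zid}}]\label{mainthm}
Assume that the residue fields of $R$ are perfect, and let $G$ be a simply connected semisimple $K$-group. Then the facet stabilizers and the parahoric group schemes of $G$ are the same, and \eqref{map} is injective for each of them.
\end{thm}

For arbitrary residue fields, the same proof gives the results of \cite{Zid} on type-preserving groups and on chamber stabilizers (Theorem \ref{facets}). One further paragraph gives the theorem of Nisnevich and Guo (Theorem \ref{GS}). We do not revisit the computation of kernels for adjoint groups at the end of \cite{Zid}.

\section*{Notation and conventions}

Reductive groups are connected, and $G$ always denotes a reductive $K$-group. For an extension $k$ of $K$, the group $G(k)^+$ is generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups, or equivalently by the $k$-points of the root groups.

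Points over a valued field carry the valuation topology. We write $\overline{G(K)}$ for the closure of $G(K)$ in $\prod_v G(K_v)$. Viewing $G(K_v)$ as the subgroup of this product with trivial components away from $v$, we put
\[
H_v=G(K_v)\cap\overline{G(K)}.
\]
This is a closed subgroup of $G(K_v)$, and $\prod_v H_v\subset\overline{G(K)}$.

Torsors are right torsors, taken as sheaves, and are trivial over an \'etale cover. A \emph{model} of $G$ is a sheaf of groups over $R$, with generic fibre $G$, that becomes a smooth separated group scheme over an \'etale cover of $R$. This class is visibly stable under twisting. The generality serves only to include non-affine facet stabilizers, such as the N\'eron model of $\Gm$. The Bruhat--Tits group schemes of a semisimple group are affine, as are their torsors and twists.

Since $O_v$ is strictly henselian, every \'etale cover of $R$ has an $O_v$-point. Over $O_v$, a model $\Gc$ is thus a scheme and its torsors are trivial. The subgroup $\Gc(O_v)$ is open in $G(L_v)$, because in an affine chart around the unit section integrality is an open condition.

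\section{Splitting the problem without patching}\label{split}

We first note that integrality of a rational point can be tested over the rings $O_v$.

\begin{lem}\label{integral}
Let $X$ be a torsor under a model, and let $x\in X(K)$. If the image of $x$ in $X(L_v)$ lies in $X(O_v)$ for every $v$, then $x\in X(R)$.
\end{lem}

\begin{proof}
If $X=\Spec A$ is affine, then $x\colon A\to K$ takes its values in $\bigcap_v(K\cap O_v)=R$.

In general, choose an \'etale cover $R\to R'$ over which $X$ is a separated scheme. For a prime $\pf$ of $R'$ above $v$, choose a local $R$-embedding $R'_\pf\subset O_v$, so that $R'_\pf=\operatorname{Frac}(R'_\pf)\cap O_v$. The $O_v$-point $x$ lies in an affine open subset of $X_{R'}$, and the argument above extends $x$ over $R'_\pf$. The schemes $\Spec R'_\pf$ are open in $\Spec R'$ and meet only in generic points, so $x$ extends to a point of $X(R')$. Its two pullbacks to $R'\otimes_RR'$ agree generically, hence agree by separatedness. It therefore descends to $R$.
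\end{proof}

\begin{prop}\label{criterion}
Let $\Gc$ be a model of $G$. Suppose that, for every $v$, each $\Gamma_v$-stable coset $g\,\Gc(O_v)\subset G(L_v)$ meets $H_v$. Then \eqref{map} has trivial kernel.
\end{prop}

\begin{proof}
Let $X$ be a $\Gc$-torsor with a point $x\in X(K)$. As $X$ is trivial over $O_v$, the set
\[
D_v=\{g\in G(L_v)\mid xg\in X(O_v)\}
\]
is a left coset of $\Gc(O_v)$. It is open, and it is $\Gamma_v$-stable because $\Gamma_v$ fixes $x$. By hypothesis the open set $\prod_v\bigl(D_v\cap G(K_v)\bigr)$ meets $\prod_vH_v\subset\overline{G(K)}$, so it contains some $g\in G(K)$. By Lemma \ref{integral}, $xg\in X(R)$.
\end{proof}

\begin{rmk}[Twisting]\label{twist}
Let $X$ and $Y$ be $\Gc$-torsors with $X_K\cong Y_K$. Then $\underline{\mathrm{Isom}}_{\Gc}(X,Y)$ is a generically trivial torsor under $\Gc'=\underline{\mathrm{Aut}}_{\Gc}(X)$, and it is trivial exactly when $X\cong Y$. The group $\Gc'$ is a model of an inner form of $G$, and $\Gc'_{O_v}\cong\Gc_{O_v}$ for all $v$. Consequently, if a condition on the isomorphism classes of the $\Gc_{O_v}$ forces \eqref{map} to have trivial kernel, then it forces \eqref{map} to be injective.
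\end{rmk}

\section{Approximation by cocharacters}\label{approx}

In this section $G$ is any reductive $K$-group and $v$ is fixed. We produce elements of $H_v$, starting with tori defined over $K$. The use of norms and of nearby rational tori is due to Harder \cite{Har}.

\begin{lem}\label{norm}
Let $T\subset G$ be a $K$-torus and $\lambda$ a cocharacter of $T_{K_v}$. Then $\lambda(t)\in H_v$ for all $t\in K_v^\times$.
\end{lem}

\begin{proof}
The scheme of cocharacters of $T$ is \'etale over $K$, so $\lambda$ is defined over a finite separable extension $E$ of $K$ contained in $K_v$. Composing with the norm gives a $K$-homomorphism
\[
\nu\colon \mathrm{Res}_{E/K}\Gm\xrightarrow{\ \lambda\ }\mathrm{Res}_{E/K}T_E\xrightarrow{\ N_{E/K}\ }T.
\]
The inclusion $E\subset K_v$ splits off a factor: $E\otimes_KK_v=K_v\times E'$. Let $a\in\prod_w(E\otimes_KK_w)^\times$ have component $t$ in this factor $K_v$ and component $1$ in all the others. The norm is the identity on a factor of degree one, so $\nu(a)$ equals $\lambda(t)$ at $v$ and $1$ at every $w\neq v$.

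Since $K$ is dense in $\prod_wK_w$, the $K$-vector space $E$ is dense in $\prod_wE\otimes_KK_w$. Hence $a$ is a limit of elements of $E^\times$, and $\nu(a)$ is a limit of elements of $T(K)$.
\end{proof}

Next we move a local torus slightly to make it rational. As in \cite[Exp.~XIV]{SGA3}, we describe tori by regular elements of a Lie algebra. Using that of the adjoint group avoids any restriction on the characteristic.

\begin{lem}\label{tori}
Let $T$ be a maximal torus of $G_{K_v}$ and $\Omega$ a neighbourhood of $1$ in $G(K_v)$. There is $g\in\Omega$ such that $gTg^{-1}$ is defined over $K$.
\end{lem}

\begin{proof}
Let $G$ act on the $K$-vector space $\gf=\Lie(G^{\mathrm{ad}})$, and let $\tf\subset\gf\otimes_KK_v$ be the Lie algebra of the image $T^{\mathrm{ad}}$ of $T$. Every absolute root $\alpha$ belongs to a basis of the character lattice of $T^{\mathrm{ad}}$, so $d\alpha\ne0$. As $K_v$ is infinite, the open set $\tf^{\mathrm{reg}}\subset\tf$ where no $d\alpha$ vanishes is nonempty.

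Let $Y\in\tf^{\mathrm{reg}}$. Over a separable closure, the map $G\to G^{\mathrm{ad}}$ identifies the root spaces of the two groups. The differential at $1$ of $g\mapsto\Ad(g)Y$ is zero on $\Lie(T)$ and is multiplication by $-d\alpha(Y)\neq0$ on the root space of $\alpha$. This has two consequences.
\begin{enumerate}
\item The stabilizer scheme of $Y$ contains $T$ and has Lie algebra $\Lie(T)$. So it is smooth, with identity component $T$.
\item The map $G(K_v)\times\tf\to\gf\otimes_KK_v$, $(g,Z)\mapsto\Ad(g)Z$, is a submersion at $(1,Y)$.
\end{enumerate}
By (2) and the implicit function theorem, $\Ad(\Omega)\,\tf^{\mathrm{reg}}$ has nonempty interior. It therefore contains a point $\Ad(g)Z$ of the dense subset $\gf$, with $g\in\Omega$ and $Z\in\tf^{\mathrm{reg}}$. The identity component of the stabilizer of this point is a $K$-subgroup of $G$. By (1), applied to $Z$, it becomes $gTg^{-1}$ over $K_v$.
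\end{proof}

\begin{thm}\label{closure}
The group $H_v$ contains
\begin{enumerate}
\item $\lambda(t)$, for every cocharacter $\lambda$ of $G_{K_v}$ and every $t\in K_v^\times$;
\item the subgroup $G(K_v)^+$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose a maximal torus of $G_{K_v}$ containing the image of $\lambda$. By Lemmas \ref{tori} and \ref{norm}, there are $g\in G(K_v)$ arbitrarily close to $1$ with $g\lambda(t)g^{-1}\in H_v$. Since $H_v$ is closed, it contains $\lambda(t)$.

(2) Let $U$ be the unipotent radical of a parabolic $K_v$-subgroup, and let $u\in U(K_v)$. There is a $K_v$-cocharacter $\lambda$ that contracts $U$ \cite[13.4.2, 15.1.2]{Spr}, so that $\lambda(t)u^{-1}\lambda(t)^{-1}\to1$ as $t\to0$ in $K_v^\times$. By (1), applied to $u\lambda u^{-1}$ and to $\lambda$, the element
\[
\bigl(u\lambda(t)u^{-1}\bigr)\cdot\lambda(t)^{-1}=u\cdot\bigl(\lambda(t)u^{-1}\lambda(t)^{-1}\bigr)
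\]
lies in $H_v$. It tends to $u$, so $u\in H_v$.
\end{proof}

The last limit is the one familiar from Mautner's lemma in representation theory.

\section{Main results}\label{main}

Fix $v$, and let $\B=\B(G_{L_v})$ be the reduced building. We use the following standard facts. A facet counts as one of its own faces.

\begin{enumerate}
\item[(B1)] The group $G(L_v)\rtimes\Gamma_v$ acts on $\B$ by polysimplicial automorphisms. Distinct facets have distinct stabilizers in $G(L_v)$, and distinct faces of one facet have distinct types \cite[\S\S2.1, 6.5]{BT1}.
\item[(B2)] The fixed set $\B^{\Gamma_v}$ is the building of $G_{K_v}$, and $C\mapsto C^{\Gamma_v}$ is a bijection from the maximal $\Gamma_v$-stable facets of $\B$ to its chambers (\cite[\S5.1]{BT2}; see also \cite{Pra20}). The reflection in a wall of one of its apartments is induced by a product of three $K_v$-points of root groups \cite[\S6.2]{BT1}.
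\item[(B3)] If the residue field at $v$ is perfect, then $G_{L_v}$ is quasi-split \cite[5.1.1]{BT2}. If $G_{L_v}$ is semisimple, simply connected and quasi-split, then $G(L_v)$ preserves types, and the stabilizer of a facet is its parahoric subgroup \cite[5.2.9, 5.2.10(i)]{BT2}.
\end{enumerate}

These references cover all groups that are quasi-split over $L_v$, and so all groups in Theorem \ref{mainthm}, Corollary \ref{sc} and Theorem \ref{GS}. Other groups occur only in the general form of Theorem \ref{facets}. For them we take the building and its unramified descent as given, as \cite{Zid} does; see \cite{Rou} and the account in \cite[\S\S1--3]{Zloc}.

The local step is the next lemma. It is known (\cite[5.2.10(ii)]{BT2}, \cite[\S4]{Zloc}), and we include its proof.

\begin{lem}\label{local}
Let $F$ be a facet of $\B$ and $g\in G(L_v)$, with both $F$ and $gF$ stable under $\Gamma_v$. Suppose that $G(L_v)$ preserves types, or that $F$ is maximal among the $\Gamma_v$-stable facets. Then $gF=hF$ for some $h\in G(K_v)^+$.
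\end{lem}

\begin{proof}
Choose maximal $\Gamma_v$-stable facets $C$ and $C'$ having $F$ and $gF$ as respective faces. The corresponding chambers of $\B^{\Gamma_v}$ lie in a common apartment, where a product of reflections in walls carries the first to the second. By (B2), $C'=hC$ for some $h\in G(K_v)^+$. Thus $F$ and $h^{-1}gF$ are both faces of $C$. Under the first hypothesis they have the same type. Under the second, $F=C$ and they have the same dimension. In either case they are equal.
\end{proof}

\begin{thm}\label{facets}
Let $\Gc$ be a model of $G$ such that, for every $v$, the group $\Gc(O_v)$ is the stabilizer in $G(L_v)$ of a facet $F_v$ of $\B(G_{L_v})$.
\begin{enumerate}
\item Suppose that, for every $v$, either $G(L_v)$ preserves types or $F_v$ is a maximal $\Gamma_v$-stable facet. Then \eqref{map} has trivial kernel.
\item Suppose that, for every $v$, either $G(L_v)$ preserves types or $F_v$ is a chamber of $\B(G_{L_v})$. Then \eqref{map} is injective.
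\end{enumerate}
\end{thm}

\begin{proof}
(1) The group $\Gc(O_v)$ is $\Gamma_v$-stable, hence so is $F_v$, by (B1). If a coset $g\,\Gc(O_v)$ is $\Gamma_v$-stable, then so is the facet $gF_v$. Lemma \ref{local} gives $h\in G(K_v)^+$ with $hF_v=gF_v$, that is, $h\in g\,\Gc(O_v)$. By Theorem \ref{closure}(2) we have $h\in H_v$, so Proposition \ref{criterion} applies.

(2) The hypotheses imply those of (1) and depend only on the group schemes $\Gc_{O_v}$. Apply Remark \ref{twist}.
\end{proof}

This contains \cite[Th\'eor\`emes 3.5 and 3.9]{Zid}. Indeed, $G_{K_v}$ is residually quasi-split exactly when the maximal $\Gamma_v$-stable facets are chambers of $\B(G_{L_v})$.

\begin{coro}\label{sc}
Let $G$ be semisimple, simply connected and quasi-split over every $L_v$. Then its facet stabilizers and its parahoric group schemes are the same, and \eqref{map} is injective for each of them.
\end{coro}

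\begin{proof}
By (B3), the two classes agree and every $G(L_v)$ preserves types. Apply Theorem \ref{facets}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The residue fields are perfect, so $G$ is quasi-split over every $L_v$ by (B3). Apply Corollary \ref{sc}.
\end{proof}

We finish with reductive group schemes, for which part (1) of Theorem \ref{closure} is enough. For the local part of the argument, compare \cite[5.2.14]{BT2} and \cite[\S5]{Zloc}.

\begin{thm}[Nisnevich, Guo]\label{GS}
If $\Gc$ is a reductive $R$-group scheme, then \eqref{map} is injective.
\end{thm}

\begin{proof}
By Remark \ref{twist}, it suffices to check the hypothesis of Proposition \ref{criterion}. Fix $v$ and a uniformizer $\pi$ of $K_v$. The group $\Gc_{O_v}$ is split, and $\Gc(O_v)$ is the stabilizer of a $\Gamma_v$-fixed special point $x$ of the \emph{enlarged} building of $G_{L_v}$ \cite[\S4.6]{BT2}. Let $g\,\Gc(O_v)$ be a $\Gamma_v$-stable coset. Then $y=gx$ is also fixed by $\Gamma_v$.

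The points $x$ and $y$ lie in a common apartment over $K_v$. That apartment is contained in the $L_v$-apartment $A$ of a maximal $K_v$-torus $T$ split by $L_v$ \cite[5.1.12]{BT2}. Points of $A$ that are conjugate under $G(L_v)$ are conjugate under $N_G(T)(L_v)$ \cite[7.4.8]{BT1}. As $x$ is special, its stabilizer in $N_G(T)(L_v)$ maps onto the Weyl group, so $y\in T(L_v)\,x$.

The elements of $T(L_v)$ act on $A$ by the same translations as the elements $\lambda(\pi)$ with $\lambda\in X_*(T_{L_v})$, and $\lambda(\pi)$ translates by $-\lambda$. Hence $y=\lambda(\pi)x$ for the cocharacter $\lambda=x-y$. Since $\Gamma_v$ acts affinely on $A$ and fixes $x$ and $y$, it fixes $\lambda$, which is therefore defined over $K_v$. Now $\lambda(\pi)$ lies in $g\,\Gc(O_v)$, and it lies in $H_v$ by Theorem \ref{closure}(1).
\end{proof}

\begin{thebibliography}{Zid25b}

\bibitem[BF17]{BF}
E.~Bayer-Fluckiger and U.~A.~First, \emph{Rationally isomorphic hermitian forms and torsors of some non-reductive groups}, Adv. Math. \textbf{312} (2017), 150--184.

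\bibitem[BT72]{BT1}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BT84]{BT2}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[Guo22]{Guo}
N.~Guo, \emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings}, Transform. Groups \textbf{27} (2022), 897--917; arXiv:1902.02315 (whose numbering we follow).

\bibitem[Har68]{Har}
G.~Harder, \emph{Eine Bemerkung zum schwachen Approximationssatz}, Arch. Math. \textbf{19} (1968), 465--471.

\bibitem[Nis84]{Nis}
Y.~Nisnevich, \emph{Espaces homog\`enes principaux rationnellement triviaux et arithm\'etique des sch\'emas en groupes r\'eductifs sur les anneaux de Dedekind}, C. R. Acad. Sci. Paris S\'er. I \textbf{299} (1984), 5--8.

\bibitem[Pra82]{Pra82}
G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

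\bibitem[Pra20]{Pra20}
G.~Prasad, \emph{A new approach to unramified descent in Bruhat--Tits theory}, Amer. J. Math. \textbf{142} (2020), 215--253.

\bibitem[Rou77]{Rou}
G.~Rousseau, \emph{Immeubles des groupes r\'eductifs sur les corps locaux}, thesis, Universit\'e Paris-Sud, Orsay, 1977.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. \textbf{152}, Springer, 1970.

\bibitem[Spr98]{Spr}
T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Progr. Math. \textbf{9}, Birkh\"auser, 1998.

\bibitem[Zid25a]{Zid}
A.~Zidani, \emph{Arithm\'etique des sch\'emas en groupes de Bruhat--Tits sur un anneau de Dedekind semi-local}, arXiv:2501.13300.

\bibitem[Zid25b]{Zloc}
A.~Zidani, \emph{Questions d'injectivit\'e cohomologique sur les sous-groupes de Bruhat--Tits}, arXiv:2509.17929.

\bibitem[Zid26]{Ztori}
A.~Zidani, \emph{Answer to a decomposition question on tori raised by Colliot-Th\'el\`ene and Sansuc}, arXiv:2606.11460.

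\end{thebibliography}

\end{document}
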